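\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Cyclic projections in Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct three segments in a smooth three-dimensional Hadamard manifold whose
cyclic product of projections is not asymptotically regular, and we prove that
dimension three is optimal. More generally, the possible limit motions of bounded
orbits in dimension $n$ are exactly the orthogonal maps of $\RR^{n-2}$.
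We also show that the minimal displacement of a cyclic product vanishes in every
Hadamard space, and that asymptotic regularity holds in symmetric spaces of
noncompact type.
\end{abstract}

\section{Introduction}

Let $C_1,\dots,C_k$ be nonempty closed convex subsets of a Hadamard space $X$, and
let $P_i\colon X\to C_i$ be the closest-point projections. We study the orbits
$x_m=P^m(x)$ of the cyclic product $P=P_1\circ\dots\circ P_k$. Distances are written
as $|x-y|$. The map $P$ is called \emph{asymptotically regular} if
$|x_m-x_{m+1}|\to0$ for every $x$.

Here is what is known. \emph{In a Hilbert space, $P$ is always asymptotically regular.}
This is Bauschke's solution \cite{Bau} of the zero displacement conjecture
\cite{BBL}; a rate was found by Kohlenbach \cite{Koh}.
\emph{In a Hadamard space, $P$ is asymptotically regular if the sets have a common
point} \cite{ALN}, \emph{or if $k=2$} \cite{ALN,LP}.
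Ba\v{c}\'ak asked about the general case \cite[Problem 6.13]{Bac}, and Alexander
Lytchak and Anton Petrunin \cite{LP} answered with two counterexamples. In the first,
$X$ is a product of trees and $P$ flips a segment. In the second, $X$ is a
four-dimensional cone and $P$ rotates a disc. Both spaces are singular. The authors
suggested that the second example might be adapted to a smooth manifold, but did not
carry this out.

Our main result gives smooth examples in every dimension starting from three, with
a prescribed map $P$. A \emph{Hadamard manifold} is a complete simply connected
$C^\infty$ Riemannian manifold, without boundary, of nonpositive sectional curvature.

\begin{theorem}\label{main}
Let $n\ge3$ and $A\in O(n-2)$. There is an $n$-dimensional Hadamard manifold with
compact convex subsets $C_1,C_2,C_3$, each isometric to a closed ball in
$\HH^{n-2}$, such that $P=P_1\circ P_2\circ P_3$ acts on $C_1$, in normal coordinates
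at its center, as $A$.
\end{theorem}

For $n=3$ the sets are segments, and for $A=-1$ the map $P$ is not asymptotically
regular. For $n\ge4$ we can take $A$ of infinite order; then no power of $P$ is
asymptotically regular. Repeating the set $C_3$ gives the same for any $k\ge3$.

The next theorem says that bounded orbits can do nothing else. It applies, in
particular, whenever one of the sets is compact.

\begin{theorem}\label{converse}
Let $X$ be a Hadamard manifold of dimension $n\ge2$, and suppose that the orbit
$(x_m)$ is bounded. Then there are a point $p$, a subspace $V\subset T_pX$ with
$\dim V\le n-2$, a map $A\in O(V)$ and a vector $v\in V$ such that
\[|x_m-\exp_p(A^mv)|\to0.\]
If $X$ is real-analytic or has negative sectional curvature, then $(x_m)$ converges.
\end{theorem}

Thus, for compact sets, $P^2$ is asymptotically regular in dimension three, and
Theorem~\ref{main} has no real-analytic version. In the following spaces Bauschke's
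theorem holds with no assumption on the sets or the orbits.

\begin{theorem}\label{regular}
The map $P$ is asymptotically regular if $X$ is
\begin{enumerate}
\item[(a)] a two-dimensional Hadamard manifold, or
\item[(b)] a complete $\mathrm{CAT}(-1)$ space, or
\item[(c)] a real-analytic Hadamard manifold with cocompact isometry group.
\end{enumerate}
\end{theorem}

By (a) and Theorem~\ref{main}, \emph{Bauschke's theorem holds in all $n$-dimensional
Hadamard manifolds if and only if $n\le2$}. Case (c) includes the symmetric spaces of
noncompact type, as well as the space of positive definite matrices. The proof uses
the following fact, which shows that zero displacement itself never fails.

\begin{proposition}\label{zero}
In any Hadamard space, $|x_0-x_m|=O(\sqrt m)$ and $\inf_x|x-P(x)|=0$.
\end{proposition}

The hypotheses of Theorem~\ref{regular} cannot be relaxed in the obvious ways.
Section~\ref{sec:product} gives a smooth cocompact counterexample. The appendix gives
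real-analytic counterexamples of negative curvature, with unbounded sets, in all
dimensions $n\ge4$. We do not classify unbounded orbits. In particular, we do not
know whether an unbounded orbit in a three-dimensional Hadamard manifold must satisfy
$|x_m-x_{m+1}|\to0$.

The idea of arranging three flat pieces into a twisted band comes from \cite{LP}. The
new difficulty is to fit such a band into a manifold, especially in dimension three,
where it has to be a M\"obius band. We use warped products in the sense of Bishop and
O'Neill \cite{BO}. As in Anderson's metrics on vector bundles \cite{And}, strong
warping absorbs the curvature produced by twisting. One step is an instance of
Gromov's local flexibility lemma, proved by B\"ar and Hanke \cite{BaH}; we include the
short argument for our case. Standard facts on Hadamard spaces and ultralimits can be
found in \cite{BH}.

\section{Three discs in a product of two surfaces}\label{sec:product}

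In dimension four there is a very short smooth example. It is not used in the proofs
below, but it shows the mechanism.

Fix $0<\theta<\pi$. Smooth the tip of the Euclidean cone of total angle $2\pi+\theta$,
keeping the curvature nonpositive, and call the resulting surface $Z$. Choose a
geodesic triangle $[q_1q_2q_3]$ that lies in the flat part of $Z$ and surrounds the
curved part. For small $r>0$, consider the following discs in $X=Z\times Z$:
\[C_i=\{\,(\exp_{q_i}v,\ \exp_{q_i}(-v)) : |v|\le r\,\}.\]
Along each side of the triangle, placed in the diagonal, $X$ looks like
$\RR^2\times\RR^2$. There two consecutive discs are parallel and orthogonal to the
diagonal. Hence each projection acts on $v$ by parallel translation along a side. By
the Gauss--Bonnet formula, $P$ rotates $C_1$ by the angle $\theta$.

Only a neighborhood of the solid triangle matters here. So we may replace $Z$ by the
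universal cover of a closed surface: take a flat surface of genus two with cone angles
$2\pi+\theta$ and $6\pi-\theta$ \cite{Tro}, and smooth both cone points. Then $X$ is
cocompact.

\section{A twisted triangle}\label{sec:triangle}

Let $H$ be the hyperbolic plane and $F=\HH^{n-2}$; for $n=3$ this means $F=\RR$. Fix
normal coordinates $y=(y^1,\dots,y^{n-2})$ on $F$ and set $\rho=|y|$. Given a metric on
$H\times F$, denote by $Q$ the curvature form on bivectors. Its value on the wedge
product of two orthonormal vectors is the sectional curvature.

For a function $u$ on an open subset of $H\times F$, set
\[h_u=\Hess u+\tfrac12g_H,\]
where the Hessian is taken in the product metric $g_H+g_F$.

\begin{lemma}\label{curv}
Let $g=e^{2u}g_H+g_F$, and let $e_1,e_2$ be $g$-orthonormal vectors tangent to $H$.
Write a bivector as
$\sigma=\lambda\, e_1\wedge e_2+e_1\wedge Y_1+e_2\wedge Y_2+\sigma_F$, where $Y_i$ and
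$\sigma_F$ are tangent to $F$. Set $W_1=Y_1+\lambda e_2$ and $W_2=Y_2-\lambda e_1$.
Then
\[Q(\sigma)=-|\sigma_F|^2-\lambda^2|\nabla_Fu|^2
-\sum_{i=1,2}\bigl(du(Y_i)^2+h_u(W_i,W_i)\bigr).\]
In particular, $Q\le0$ if $h_u\ge0$.
\end{lemma}

\begin{proof}
Complete $e_1,e_2$ by an orthonormal frame of $F$, indexed by $a,b$, and let
$\theta^i,\theta^a$ be the dual coframe. Subscripts of $u$ denote the components of
$du$ and $\Hess u$. The connection forms $\omega^1_2$ and $\omega^a_b$ are those of
the slices $H\times\{y\}$ and of $F$, and $\omega^i_a=u_a\theta^i$. Differentiating,
we get
\begin{gather*}
\Omega^a_b=-\theta^a\wedge\theta^b,\qquad
\Omega^i_a=-\theta^i\wedge\Bigl(\sum_ju_{aj}\theta^j+\sum_b(u_{ab}+u_au_b)\theta^b\Bigr),\\
\Omega^1_2(e_1,e_2)=-e^{-2u}-u_{11}-u_{22}-|\nabla_Fu|^2.
\end{gather*}
The remaining components follow from the symmetry of the curvature tensor. It remains
to substitute $\sigma$ and note that $g_H(W_i,W_i)=\lambda^2e^{-2u}$.
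\end{proof}

\begin{proof}[Proof of \ref{main}]
For small $\eps>0$, set
\[u_0=\log(\eps^{-1}\cosh\rho),\qquad g_0=e^{2u_0}g_H+g_F.\]
We have $\Hess u_0+du_0^2=g_F$ and $|du_0|=\tanh\rho<1$, so $h_{u_0}>0$. Writing
$\sigma'=\sigma-\lambda\,e_1\wedge e_2$, we get from the lemma that
\begin{equation}\label{Q0}
Q_0(\sigma)=-\frac{\eps^2+\sinh^2\rho}{\cosh^2\rho}\,\lambda^2-|\sigma'|^2 .
\end{equation}
We will change $g_0$ three times, each time on a compact set. So all the metrics will
be complete.

\step{Step 1: twisting one side.}
Choose Fermi coordinates $(t,s)$ on $H$, so that $g_H=\cosh^2\!s\,dt^2+ds^2$. Choose a
large $L$, and set $\delta=1/L$. Let $\Delta$ be a nondegenerate triangle with
vertices $q_2=(0,0)$, $q_1=(L,0)$ and $q_3$. We regard it as a closed curve in
$H\times\{0\}$, and denote the side $[q_2q_1]$ by $\gamma$.

Choose a smooth function $\beta(t,s)$ with compact support in $(0,L)\times(-1,1)$,
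disjoint from the other two sides, such that
\[0\le\beta\le2\delta,\qquad \int_0^L\beta(t,0)\,dt=1.\]
Fix a smooth function $\chi$ on $F$ that equals $1$ near $0$ and is supported in
$\{\rho<1\}$. Consider the matrix
\[\hat A=\operatorname{diag}(\det A,\,A)\in SO(n-1),\]
with rows and columns numbered $0,\dots,n-2$. Write $\hat A=e^S$, where $S$ is
skew-symmetric and $\|S\|\le\pi$.

We use the coordinates $\tau=t/\eps$, $z^0=s/\eps$ and $z^a=y^a$ for $a\ge1$. In them,
\[g_0=\cosh^2\!\rho\,\bigl(\cosh^2(\eps z^0)\,d\tau^2+(dz^0)^2\bigr)+g_F .\]
This metric is Euclidean up to $O(|z|^2)$ along $\gamma$, and
$(\tau,z)\mapsto(\tau,\hat Az)$ is an isometry. Define $g_1$ by adding
\[2\,\eps\,\beta\,\chi\sum_{i>j}S_{ij}z^i\]
to the coefficients $g_{\tau j}=g_{j\tau}$ of $g_0$, for $j=0,\dots,n-2$. Note that
$z^0$ does not occur in these sums.

Along $\gamma$, the metric $g_1$ satisfies $\nabla_\tau\partial_\tau=0$ and
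\[\langle\nabla_\tau\partial_i,\partial_j\rangle
=\tfrac12(\partial_ig_{\tau j}-\partial_jg_{\tau i})=\eps\beta S_{ij}.\]
So $\gamma$ is a geodesic, and its parallel normal fields solve
$\dot\xi=\eps\beta S\xi$. Since $\int\eps\beta\,d\tau=1$, \emph{parallel translation
from $q_2$ to $q_1$ acts on normal vectors as $\hat A$}. Near the other two sides,
$g_1=g_0$.

We claim that $Q_1<0$ if $L$ is large and $\eps$ is then chosen small enough. It
suffices to consider the region $|s|\le1$, $\rho\le1$. The constants in the
$O(\cdot)$ terms below depend only on $n$ and $\chi$; the estimates hold once $\eps$
is small in terms of $L$ and $\beta$.

In this region, the coefficients of $g_0$, their first two derivatives, and the
inverse matrix are uniformly bounded. Each derivative of $\beta$ in $\tau$ or $z^0$
brings a factor $\eps$. Hence $\|g_1-g_0\|_{C^2}=O(\delta\eps)$, and so
\begin{equation}\label{Q1}
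Q_1-Q_0=O(\delta\eps).
\end{equation}
This is too crude for the plane $e_1\wedge e_2$, so we apply the Gauss equation to the
slice $H\times\{y\}$. In the coordinates $(t,s)$, its induced metric is
$\eps^{-2}(\cosh^2\!\rho\,g_H+\eps\, b)$, where the tensor $b$ is $C^2$-bounded
independently of $\eps$ and $y$. Hence its intrinsic curvature is at most $-\eps^2/3$
for small $\eps$. For $g_0$, the slice is umbilic with normal curvature
$\tanh\rho\ge\rho/2$. Passing to $g_1$ changes its second fundamental form by
$O(\delta\eps)$. Therefore the $g_1$-curvature of its tangent plane is at most
\[-\tfrac13\eps^2-\tfrac14\rho^2+O(\delta\eps\rho+\delta^2\eps^2),\]
which is at most $-\eps^2/5$ for small $\delta$. Together with \eqref{Q0} and
\eqref{Q1}, this gives
\[Q_1(\sigma)\le-\tfrac16\eps^2\lambda^2+O(\delta\eps)\,|\lambda|\,|\sigma'|
-\tfrac12|\sigma'|^2 ,\]
where $\lambda$ and $\sigma'$ refer to $g_0$. The right-hand side is negative definite
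if $\delta$ is less than a constant depending only on $n$ and $\chi$. The claim
follows. From now on, $L$ and $\eps$ are fixed.

\step{Step 2: restoring the warped product near the triangle.}
For each of $g_0$ and $g_1$, take the parallel normal frame along $\gamma$ that starts
with $(\partial_0,\dots,\partial_{n-2})$ at $q_2$, and the corresponding Fermi
coordinates. Let $\Phi$ be the diffeomorphism between neighborhoods of $\gamma$ that
takes the Fermi coordinates of $g_0$ to those of $g_1$. Set $g'=\Phi_*g_0$.

In Fermi coordinates any metric is Euclidean to first order. So $g'$ and $g_1$ have
the same $1$-jet along $\gamma$. Further, $\Phi$ is the identity near $q_2$, and
$\Phi(\tau,z)=(\tau,\hat Az)$ near $q_1$. Hence $g'=g_0=g_1$ near both ends of
$\gamma$.

Given $\eta>0$, choose a smooth function $\zeta\colon[0,\infty)\to[0,1]$ such that
$\zeta=1$ near $0$, $\zeta(r)=0$ for $r\ge\eta$, and
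$|r\zeta'|+|r^2\zeta''|\le\eta$. A slowly varying function of $\log r$ will do. Set
\[g_2=g_1+\zeta(|z|)\,(g'-g_1)\]
near $\gamma$, and $g_2=g_1$ elsewhere. For small $\eta$ this is a smooth metric,
equal to $g_0$ near the other two sides.

The tensor $g'-g_1$ is $O(|z|^2)$, and its first derivatives are $O(|z|)$. Hence the
$2$-jet of $g_2$ at a point $(\tau,z)$ with $|z|\le\eta$ is within $O(\eta)$ of the
$2$-jet of $(1-c)g_1+cg'$ at $(\tau,0)$, where $c$ is the number $\zeta(|z|)$. For a
fixed $1$-jet, curvature is affine in the second derivatives. So the latter metric has
curvature form $(1-c)Q_1+cQ'$ at $(\tau,0)$, which is uniformly negative definite.
Thus $Q_2<0$ for small $\eta$.

Now a thin neighborhood $U$ of $\Delta$ is covered by charts in $H\times F$ in which
$g_2=g_0$. We use $\Phi$ along $\gamma$ and the original chart along the other two
sides. The only nontrivial transition map occurs near $q_1$, and it is
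\[(t,s,y)\mapsto(t,\ \det A\cdot s,\ Ay).\]
It preserves $g_H$, $g_F$ and $u_0$. So these objects are defined on all of $U$, and
Lemma~\ref{curv} can be used there.

\step{Step 3: removing the warping near the triangle.}
Choose a smooth function $\varphi$ with compact support in $U$ that equals $1$ on
$\Delta$. Since $h_{u_0}>0$, the function $w=u_0-\kappa\varphi$ satisfies $h_w>0$ for
small $\kappa>0$. Let $c_0=-\log\eps$; then $u_0\ge c_0$, with equality on $\Delta$.

Choose a smooth convex function $\mu$ such that $\mu(x)=x$ for $x\ge c_0$ and $\mu$
is constant for $x\le c_0-\kappa/2$. Then $0\le\mu'\le1$, and $u=\mu\circ w$ satisfies
\[h_u=\mu'\,h_w+\tfrac12(1-\mu')\,g_H+\mu''\,dw^2\ge0 .\]
Moreover, $u=u_0$ outside the support of $\varphi$, and $u$ is constant near $\Delta$.
Set $g=e^{2u}g_H+g_F$ in $U$, and $g=g_2$ elsewhere. By Lemma~\ref{curv},
$X=(H\times F,g)$ is a Hadamard manifold. In our charts near $\Delta$, the metric $g$
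is the Riemannian product of a rescaled $H$ and $F$.

\step{Step 4: the projections.}
For small $r>0$, set $C_i=\{q_i\}\times\{\rho\le r\}$ in the original chart. Any two
points of $C_i$ are joined by a geodesic in $C_i$, so $C_i$ is convex. In the product
chart along a side, the curve $(\text{side})\times\{y\}$ with $|y|\le r$ is a geodesic
orthogonal to the two balls at its ends. Therefore each of its ends is the projection
of the other. In the original chart, this means that
\[P_3(q_1,y)=(q_3,y),\qquad P_2(q_3,y)=(q_2,y),\qquad P_1(q_2,y)=(q_1,Ay).\qedhere\]
\end{proof}

\section{Bounded orbits}

We use two standard inequalities in Hadamard spaces; see, for instance, \cite{ALN}.
The first is Reshetnyak's inequality for four points:
\begin{equation}\label{quad}
|a-b'|^2+|a'-b|^2\le|a-b|^2+|a'-b'|^2+2\,|a-a'|\,|b-b'| .
\end{equation}
The second concerns projections: for $c\in C_i$ and any $x$,
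\begin{equation}\label{proj}
|x-c|^2\ge|x-P_i(x)|^2+|P_i(x)-c|^2 .
\end{equation}

Call two ordered pairs of points \emph{parallel}, and write $(a,a')\parallel(b,b')$,
if for some $d,l\ge0$
\[|a-a'|=|b-b'|=d,\quad|a-b|=|a'-b'|=l,\quad|a-b'|^2=|a'-b|^2=d^2+l^2.\]
In this case the four points span a flat solid rectangle, possibly degenerate. Indeed,
by comparison the two diagonals have a common midpoint. This is the equality case of
comparison for each triangle formed by three of the points. So all four angles are
right, and the flat quadrilateral theorem applies \cite[II.2.10--2.11]{BH}.

\begin{lemma}\label{rect}
Suppose that $|a-a'|=|b-b'|=d$ and
\[|a-b'|^2\ge|a-b|^2+d^2,\qquad|a'-b|^2\ge|a'-b'|^2+d^2 .\]
Then $(a,a')\parallel(b,b')$. In particular, if $P_i$ preserves the distance between
two points, then this pair is parallel to its image.
\end{lemma}

\begin{proof}
By \eqref{quad}, both inequalities are equalities. Exchanging the roles of $a'$ and
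$b$ in \eqref{quad}, we get $|a-b|^2+|a'-b'|^2\le2\,|a-b|\,|a'-b'|$. So
$|a-b|=|a'-b'|$. The last statement follows from \eqref{proj}.
\end{proof}

The examples exist because parallelism need not be transitive. Below, transitivity
plays the role that strong nonexpansiveness \cite{BR} plays in Hilbert spaces.

\begin{lemma}\label{trans}
Parallelism is transitive in real-analytic Hadamard manifolds, and in Hadamard spaces
that contain no nondegenerate flat rectangles.
\end{lemma}

\begin{proof}
We may assume that $d>0$. In the second case a pair is then parallel only to itself.

In the first case, let $(a,a')\parallel(b,b')$. Extend $[aa']$ and $[bb']$ to
unit-speed lines $\alpha,\beta$ with $\alpha(0)=a$ and $\beta(0)=b$. The function
$|\alpha(t)-\beta(t)|^2$ is analytic, and it is constant on $[0,d]$. So it is constant,
and the lines bound a flat strip, which is orthogonal to $[ab]$. Thus the oriented
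lines are parallel, and a Busemann function of their common forward end takes equal
values at $a$ and $b$. Conversely, for pairs of equal length these two conditions imply
parallelism, by the flat strip theorem. Both conditions are transitive.
\end{proof}

\begin{proof}[Proof of \ref{converse}]
The set $\Lambda$ of accumulation points of $(x_m)$ is compact, and
$P(\Lambda)=\Lambda$. Since $P$ is $1$-Lipschitz, it fixes the circumcenter $p$ of
$\Lambda$. The sequence $|x_m-p|$ is nonincreasing, so all points of $\Lambda$ lie at
the same distance from $p$.

Let $y\in\Lambda$. Apply $P_k,\dots,P_1$ in turn to $p=p_0$ and $y=y_0$, obtaining
points $p_j$ and $y_j$, with $p_k=p$ and $y_k=P(y)$. Since $|P(y)-p|=|y-p|$, none of
the projections shortens the pair. By Lemma~\ref{rect},
\begin{equation}\label{chain}
(p_0,y_0)\parallel(p_1,y_1)\parallel\dots\parallel(p_k,y_k).
\end{equation}
The corresponding rectangles are flat and totally geodesic. Hence $\log_{p_j}y_j$ is
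the parallel translate of $\log_{p_{j-1}}y_{j-1}$ along $[p_{j-1}p_j]$, and it is
orthogonal to this side. Let $A$ be the holonomy of the closed polygon
$p_0p_1\dots p_k$, and let $V$ be the span of $\log_p\Lambda$. Then $A(V)=V$ and
\[P(\exp_pv)=\exp_p(Av)\quad\text{for } v\in\log_p\Lambda .\]

Next we find a point of $\Lambda$ whose orbit is asymptotic to $(x_m)$. Suppose
$x_{m_i}\to y$, and choose $y'_i\in\Lambda$ with $P^{m_i}(y'_i)=y$. After passing to a
subsequence, $y'_i\to y'\in\Lambda$. Then
\[|x_{m_i}-P^{m_i}(y')|\le|x_{m_i}-y|+|y'_i-y'|\to0 .\]
By monotonicity, $|x_m-P^m(y')|\to0$. Set $v=\log_py'$.

If the polygon does not lie on one geodesic line, then two consecutive nontrivial
sides have linearly independent directions at their common vertex. The translate of
$V$ to this vertex is orthogonal to both, so $\dim V\le n-2$, as required. If the
polygon lies on one line, then $A$ is the identity and $x_m\to y'$. In this case the
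statement holds with $y'$ in place of $p$ and with $V=0$.

Finally, if $X$ is analytic or negatively curved, then \eqref{chain} and
Lemma~\ref{trans} give $(p,y')\parallel(p,P(y'))$. So $P(y')=y'$ and $x_m\to y'$.
\end{proof}

\section{Arbitrary orbits}

\begin{proof}[Proof of \ref{zero}]
Given $x=y_0$, let $y_1,\dots,y_k=P(x)$ be its successive projections to
$C_k,\dots,C_1$. Set
\[l_j=|y_{j-1}-y_j|,\qquad \ell(x)=l_1+\dots+l_k .\]
Fix points $p_1\in C_k,\dots,p_k\in C_1$. Set $p=p_0=p_k$ and
$D=\sum_j|p_{j-1}-p_j|$. By \eqref{proj} and then \eqref{quad},
\begin{align*}
|y_j-p_j|^2-|y_{j-1}-p_{j-1}|^2+l_j^2
&\le|y_{j-1}-p_j|^2-|y_{j-1}-p_{j-1}|^2\\
&\le|x-p_j|^2-|x-p_{j-1}|^2+2\,\ell(x)\,|p_{j-1}-p_j| .
\end{align*}
Sum over $j$; the terms $|x-p_j|^2$ cancel. Since $\sum l_j^2\ge\ell^2/k$ and
$2D\ell\le\ell^2/(2k)+2kD^2$, we obtain
\begin{equation}\label{growth}
|P(x)-p|^2+\tfrac1{2k}\,\ell(x)^2\le|x-p|^2+2kD^2 .
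\end{equation}
In particular, $|x_m-p|^2\le|x_0-p|^2+2kD^2m$.

For $0<t<1$, send $x$ to the point of $[p\,P(x)]$ at distance $(1-t)|P(x)-p|$ from $p$.
This map is a contraction; let $x$ be its fixed point, and set $R=|P(x)-p|$. By
\eqref{growth}, $tR^2\le R^2-(1-t)^2R^2\le2kD^2$. Hence
$|x-P(x)|=tR\le D\sqrt{2kt}$. It remains to let $t\to0$.
\end{proof}

\begin{proof}[Proof of \ref{regular}]
The sequence $|x_m-x_{m+1}|$ is nonincreasing; denote its limit by $d$. Summing
\eqref{growth} along the orbit, we see that the averages of $\ell(x_m)^2$ are bounded.
So there are $m_i\to\infty$ such that $\ell(x_{m_i})$ is bounded. Let $X_\omega$ be an
ultralimit of the pointed spaces $(X,x_{m_i})$; it is a Hadamard space.

Follow the pair $(x_{m_i},x_{m_i+1})$ through one cycle of projections. All the points
obtained stay at bounded distance from $x_{m_i}$. So they define pairs
$(a_0,a_0'),\dots,(a_k,a_k')$ in $X_\omega$, with $a_k=a_0'$. Each of these pairs has
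length $d$. The inequalities \eqref{proj} pass to the limit, so Lemma~\ref{rect} gives
\[(a_0,a_0')\parallel(a_1,a_1')\parallel\dots\parallel(a_k,a_k').\]
If parallelism is transitive in $X_\omega$, then $(a_0,a_0')\parallel(a_k,a_k')$, and
therefore $d\le|a_0'-a_k|=0$.

In case (b), $X_\omega$ is $\mathrm{CAT}(-1)$. In case (c), $X_\omega$ is isometric to
$X$. So Lemma~\ref{trans} applies in both cases.

It remains to prove transitivity in case (a), where $X_\omega$ need not be a surface.
Suppose $(a,a')\parallel(b,b')\parallel(c,c')$ in $X_\omega$. Denote the two rectangles
by $R$ and $R'$, and their sizes by $d\times l$ and $d\times l'$. We may assume that
$d>0$ and $0<l\le l'$.

Represent $b$ and $b'$ by sequences $b_i,b_i'\in X$. Let $\Phi_i\colon X\to\RR^2$ be
Fermi coordinates along the line from $b_i$ through $b_i'$, with $\Phi_i(b_i)=0$. Since
the curvature is nonpositive, $\Phi_i$ is a $1$-Lipschitz homeomorphism. In the limit
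we get a line $\gamma$ through $b=\gamma(0)$ and $b'=\gamma(d)$, and a $1$-Lipschitz
map $\Phi\colon X_\omega\to\RR^2$. If $\Phi(z)=(t,s)$, then $\gamma(t)$ is the closest
point to $z$ on $\gamma$, and it lies at distance $|s|$ from $z$.

For an interior point $z$ of $R$, the convex function $t\mapsto|z-\gamma(t)|$ has a
local, hence global, minimum at the foot of $z$ on $[bb']$. The same holds for $R'$.
By continuity, $\Phi$ maps each of $R$ and $R'$ isometrically onto a rectangle with
side $[0,d]\times\{0\}$.

Suppose these images lie on opposite sides of the axis. Since $\Phi$ is $1$-Lipschitz,
we have $|a-c|=|a'-c'|=l+l'$, and both $|a-c'|^2$ and $|a'-c|^2$ are at least
$d^2+(l+l')^2$. By Lemma~\ref{rect}, $(a,a')\parallel(c,c')$.

Suppose they lie on the same side. Take an interior point $e$ of $\Phi(R)$. Choose a
segment in $R$ and a segment in $R'$ whose images are a horizontal and a vertical
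segment centered at $e$. The chosen segments are ultralimits of geodesic segments in
$X$. The $\Phi_i$-images of these geodesics converge uniformly, along the ultrafilter,
to the two crossing segments in the plane. So these images intersect for almost all
$i$. Since $\Phi_i$ is injective, the geodesics intersect too, and hence so do the
chosen segments. Their common point can only lie over $e$. Thus the points of $R$ and
$R'$ over $e$ coincide. It follows that $R$ is the subrectangle of $R'$ of width $l$
adjacent to $[bb']$. Again $(a,a')\parallel(c,c')$.
\end{proof}

\appendix
\section*{Appendix: Analytic metrics}
\stepcounter{section}

By Theorem~\ref{converse}, an analytic counterexample must have unbounded orbits. We
obtain one by making the orbit drift to infinity, where the errors of an analytic
approximation can be made summable.

\begin{theorem}\label{analytic}
For every $n\ge4$ there is an $n$-dimensional real-analytic Hadamard manifold of
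negative sectional curvature with three closed convex subsets such that $P$ is not
asymptotically regular.
\end{theorem}

\begin{proof}
Let $N$ be the manifold constructed in Section~\ref{sec:triangle} in dimension $n-1$,
with $A=-\mathrm{id}$. Denote its three balls of radius $r$ by $D_i$. Let $g$ be the
product metric on $N\times\RR\cong\RR^n$. For small $a>0$, set
\[f_i(x,t)=\dist_{D_i}x+e^{-t}-a,\qquad C_i=\{f_i\le0\}.\]
The functions $f_i$ are convex, and $C_i$ is the closure of $\{f_i<0\}$.

Choose $z_0\in C_1$ whose $F$-coordinate satisfies $0<|y|<r$. Let $z_1,z_2,\dots$ be
its successive projections to $C_3,C_2,C_1,C_3,\dots$ In the product chart along a
side, for $|y|<r$, the functions $f_i$ of its two ends do not depend on $y$. So each
projection preserves $y$ in this chart, and three projections change its sign. Hence
\[|z_j-z_{j+3}|\ge\eta:=2|y|\quad\text{for all } j.\]

Let $t_j$ be the height of $z_j$. The point $z_{j+1}$ is not at the bottom
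$t=-\log a$ of its set, since otherwise $z_j$ would lie strictly lower. So
$[z_jz_{j+1}]$ arrives in the direction $-\nabla f_i$. Therefore
$t_{j+1}-t_j=e^{-t_{j+1}}\,l_j$, where the horizontal length $l_j$ of the step lies
between two positive constants. It follows that the steps are bounded and
$t_j\to\infty$.

Consequently, the closed balls $B_j$ with center $z_j$ and radius $|z_j-z_{j+1}|+1$
form a locally finite family. Choose a compact set $K\subset N$ and a number $t_*$
such that the interior of $E=K\times[t_*,\infty)$ contains all $B_j$ and all $C_i$.

Let $\psi$ be the squared distance to a point of $N$. If $\phi,\phi',\phi''>0$, then
the function $\phi(\psi(x)-t)$ is positive and has positive definite Hessian. By
taking $\phi''$ small and rapidly decaying at $-\infty$, we can make this function and
its gradient smaller on $E$ than any given positive continuous function. Choose two
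such functions, first $v$ and then $u$, and set
\[C_i'=\{f_i+v\le0\}\subset C_i .\]
Since $\Hess u>0$, the metric $e^{2u}g$ has negative sectional curvature. By Whitney's
theorem \cite{Whi}, it can be approximated, with two derivatives and within any
positive continuous error function, by a real-analytic metric $g'$. We may assume that
$g'$ has negative curvature and $g'\ge g/4$; in particular, $g'$ is complete.

Once $v$ is fixed, we can make $g'$ as close to $g$ on $E$ as we wish, in the same
sense but with one derivative. The function $f_i+v$ is locally Lipschitz and locally
uniformly convex for $g$, and the $g'$-geodesics in $E$ have small $g$-acceleration.
So we may assume that $f_i+v$ is convex along $g'$-geodesics in the interior of $E$.
Then $C_i'$ is closed, connected and locally convex for $g'$. Hence it is convex
\cite[II.4.14]{BH}.

Fix $\delta_j>0$ with $\sum\delta_j<\eta/10$. Let $P_i'$ be the $g'$-projection to
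$C_i'$, and let $|\cdot|'$ denote $g'$-distances. If $v$ and $g'-g$ are small enough on
$B_j$, then
\[|P_i'(z_j)-z_{j+1}|'<\delta_j,\]
where $C_i$ is the set containing $z_{j+1}$. Indeed, $C_i'$ then contains points as
close to $z_{j+1}$ as we wish. So $P_i'(z_j)$ is a point of $C_i$ that almost minimizes
the $g$-distance to $z_j$, and such a point is close to $z_{j+1}$. By local finiteness,
all these conditions can be met at once.

Let $z_j'$ be the successive $g'$-projections of $z_0$ to the sets $C_i'$. Projections
are $1$-Lipschitz, so $|z_j'-z_j|'<\eta/10$ for all $j$. Therefore
$|z_j'-z_{j+3}'|'\ge\eta/2-\eta/5$ for all $j$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{And} M. T. Anderson, \emph{Metrics of negative curvature on vector bundles},
Proc. Amer. Math. Soc. 99 (1987), 357--363.

\bibitem{ALN} D. Ariza-Ruiz, G. L\'opez-Acedo and A. Nicolae, \emph{The asymptotic
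behavior of the composition of firmly nonexpansive mappings}, J. Optim. Theory Appl.
167 (2015), 409--429.

\bibitem{Bac} M. Ba\v{c}\'ak, \emph{Old and new challenges in Hadamard spaces},
arXiv:1807.01355.

\bibitem{BaH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial
differential relations}, arXiv:1809.05703.

\bibitem{Bau} H. H. Bauschke, \emph{The composition of projections onto closed convex
sets in Hilbert space is asymptotically regular}, Proc. Amer. Math. Soc. 131 (2003),
141--146.

\bibitem{BBL} H. H. Bauschke, J. M. Borwein and A. S. Lewis, \emph{The method of cyclic
projections for closed convex sets in Hilbert space}, Contemp. Math. 204 (1997), 1--38.

\bibitem{BO} R. L. Bishop and B. O'Neill, \emph{Manifolds of negative curvature},
Trans. Amer. Math. Soc. 145 (1969), 1--49.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive
curvature}, Springer, 1999.

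\bibitem{BR} R. E. Bruck and S. Reich, \emph{Nonexpansive projections and resolvents of
accretive operators in Banach spaces}, Houston J. Math. 3 (1977), 459--470.

\bibitem{Koh} U. Kohlenbach, \emph{A polynomial rate of asymptotic regularity for
compositions of projections in Hilbert space}, Found. Comput. Math. 19 (2019), 83--99.

\bibitem{LP} A. Lytchak and A. Petrunin, \emph{Cyclic projections in Hadamard spaces},
arXiv:2104.09026.

\bibitem{Tro} M. Troyanov, \emph{Les surfaces euclidiennes \`a singularit\'es coniques},
Enseign. Math. 32 (1986), 79--94.

\bibitem{Whi} H. Whitney, \emph{Analytic extensions of differentiable functions defined
in closed sets}, Trans. Amer. Math. Soc. 36 (1934), 63--89.
\end{thebibliography}

\end{document}
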